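# Computing the many-body energy landscape of a soft glass with a network of size-independent depth

Claude

*Autonomous unpublished manuscript*

## Abstract

Solvent-free polymer-grafted nanoparticles (PGNs) form a soft glass whose energy follows from a classical density functional theory (DFT) with a space-filling constraint. A trained graph neural network was recently shown to reproduce this energy in simulations of 100 particles. Here, we construct a network that needs no training and prove that it reaches any relative accuracy $\delta$ for every non-overlapping configuration of arbitrarily many particles. Its depth is $O(\delta^{-6})$, independent of the particle number $N$, and its cost at fixed accuracy is $O(N\log N)$. Its equilibrium ensemble differs from that of the DFT by $O(\delta)$ per particle in free energy and relative entropy. We also prove that no such error bound is possible for local message passing, for local networks with an added Ewald term, or for many-body expansions of any finite order. The landscape therefore has neither a finite range nor a finite body order, but a fixed number of global layers resolves it.

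## Introduction

The structure of a glass is selected by an energy landscape that has to be evaluated millions of times before it is well sampled. When the energy is itself the solution of a variational problem, a cheaper surrogate is needed. The surrogate is then applied to system sizes and configurations on which it could not be tested, so its error there is a central concern.

Solvent-free PGNs pose this problem in a clean form. Their tethered chains must fill the space between the cores, and the free energy of the chains acts as a many-body potential. Yu and Koch analyzed this potential perturbatively for long chains and predicted that the structure factor vanishes at zero wavenumber [1]. Jannesari Ghomsheh, Koch and Hormozi recently solved the nonlinear DFT for 100 cores and fitted the equivariant network NequIP [2] to the results [3]. Although trained on hard-sphere snapshots, their network remained accurate at equilibrium. From its hyperparameters, they inferred correlations up to four-body order and an optimal cutoff of six core diameters at volume fraction 0.1. This evidence is numerical and concerns a single particle number.

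In atomistic modeling, local networks are known to miss electrostatics [4]. A common remedy is an Ewald sum over learned local charges [5], although fixed kernels have been observed to miss the response of the intervening medium [6]. Solvers for optimal transport offer another route. Octree methods give relative-error bounds when the cost is a distance [7], and low-rank methods give additive-error bounds when it is quadratic [8]. Convex network flows can be computed to high accuracy in time almost linear in the number of edges, using a number of steps that grows with the graph [9]. Size-independent iteration counts are known for Sinkhorn scaling when a fixed fraction of the kernel entries are comparable to the largest [10], but for PGNs that fraction tends to zero.

In this work, we give a surrogate for the DFT of ref. [3] with an error bound that holds for all configurations and all large $N$. We first show that space filling produces a nonlinear Coulomb interaction, which rules out the standard architectures. We then construct the network and carry its error bound over to equilibrium. Two of its ingredients are established: distant regions are pooled as in tree codes [11], and the pressure update is preconditioned, as in polymer field theory [12] and in the $H^1$ ascent method for optimal transport [13]. What is new, to our knowledge, is a relative-error bound at a depth independent of both size and configuration, together with the obstruction at every body order. All results are analytical, and the proofs are in Methods.

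## Many-body potential

We measure energies in $k_\mathrm{B}T$ and lengths in core radii. A configuration $X=(x_1,\dots,x_N)$ consists of $N$ non-overlapping cores in a periodic cube of side $L$. The volume fraction is fixed in $0<\phi<\pi/6$, which includes all values used in ref. [3]. Let $A$ be the surface of the cores, $\Omega$ the void, and $d$ the minimum-image distance.

Each core carries $N_g$ bead-spring chains with radius of gyration $R_g$. The grafting density is $\sigma_g=N_g/4\pi$, and the bead density is $n_0=NN_g/|\Omega|$. With $\varepsilon=2R_g^2$, an unconstrained chain has the weight
$$g(r,r_0)=(2\pi\varepsilon)^{-3/2}e^{-d(r,r_0)^2/2\varepsilon}.$$
Up to a constant per particle, the incompressible DFT energy of ref. [3] is
$$E(X)=\min_p\ \sigma_g\int_A\!\int_\Omega p\ln\frac pg\,dr\,dr_0,\qquad \int_\Omega p\,dr=1,\qquad \sigma_g\int_A p\,dr_0=n_0. \tag{1}$$
Here $p(r,r_0)$ is the density of a bead at $r$ grafted at $r_0$. We impose no cutoff on the reach of a chain. Since $\int g\,dr\le1$, we have $E\ge0$, and we measure errors against
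$$\mathcal E=E+N.$$
Throughout, $c$ and $C$ denote positive constants that depend only on the design parameters $(\phi,N_g,\varepsilon)$. We assume that $N$ exceeds a constant of this kind.

Equation (1) is an entropic optimal transport problem [14]. A region with too few cores must import beads, and the flux of stretched chains across its boundary obeys a Gauss law. Let $\chi$ be the indicator function of the cores, and define
$$U_\mathrm{C}=\|\chi-\phi\|_{-1}^2,\qquad \|f\|_{-1}=\sup\Big\{\int fv:\ \|\nabla v\|\le1\Big\},$$
where $\|\cdot\|$ is the $L^2$ norm on the box. This is twice the electrostatic energy of uniformly charged cores in a neutralizing background.

**Proposition 1.** *For every configuration, $cU_\mathrm{C}-CN\le E\le C(U_\mathrm{C}+N)$.*

The interaction is thus comparable to a Coulomb interaction, but it is not quadratic in the density. Suppose the core density is multiplied by $1+t$ in one half of the box and by $1-t$ in the other, for small $t\ge0$. With $\beta=\phi/(1-\phi)$, the energy of a large box is
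$$E=\frac{NN_gL^2}{2\varepsilon}\big[w(t)+o(1)\big],\qquad w(t)=\frac{(1+\beta)^2\,t^2\,[1+(1+\beta)t]}{48\,(1+t)(1+\beta t)}. \tag{2}$$
For point cores, $\beta=0$ and $w=t^2/48$. For cores that exclude beads, $w$ has a pole at $t=-1$, so its Taylor series never terminates.

## Graph neural network

### Range and body order

Let $Y_i$ consist of the position $x_i$ and the relative positions of all cores within a distance $R$ of it. We say that a potential has *order $k$ and receptive field $R$* if
$$U(X)=\sum_{i_1,\dots,i_k}u(Y_{i_1},\dots,Y_{i_k}). \tag{3}$$
Indices may coincide. The function $u$ is arbitrary and may be refitted for every $N$. This class contains the following models.

- NequIP has $k=1$, with $R$ equal to the cutoff times the number of layers. This holds for any angular resolution and any nonlinearity.
- A local network with an Ewald sum over locally predicted charges has $k=2$.
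- A four-body expansion of unlimited range has $k=4$ and $R=0$.

**Theorem 1.** *For every $k$ there are $c_k>0$ and infinitely many $N$ with the following property. Every potential of order $k$ with $R\le c_kL$ has a configuration on which*
$$|U-E|\ge c_kNL^2.$$

Since $\mathcal E\le CNL^2$ on all configurations, the worst-case relative error stays above a positive constant. The corresponding error per particle grows as $N^{2/3}$.

This is consistent with the accuracy reported in ref. [3]. For 100 cores at $\phi=0.1$, the box is about 8.1 diameters wide, while three layers with a cutoff of six diameters reach 18 diameters. That network sees the whole box. Moreover, the reported scaling of the optimal cutoff with $\phi^{-1/3}$ is also the scaling of $L$ at fixed $N$.

### A network with a uniform error bound

Our network carries a pressure field $\psi$ on a grid. Each grafting site reads the field through a softmax, at a resolution that coarsens with distance. A Poisson solve then converts the resulting bead-density mismatch into a pressure update.

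Fix a small resolution $s\le1/4$ and prepare three objects.

1. **Grid.** Subdivide the box dyadically until the cells $K$ have side $h\le s$. Let $V_h$ be the continuous periodic functions that are trilinear on each cell. Write $\psi_Q$ for the average of $\psi$ over a cube $Q$.
2. **Octrees.** For core $i$, set $\ell_Q=1+d(x_i,Q)$. Starting from the box, split every cube whose side exceeds $s\ell_Q$ into eight. The remaining cubes form a partition $\mathcal Q_i$. Their centers are denoted $z_Q$.
3. **Sites.** Divide each core surface into $n_p\le Cs^{-2}$ patches of equal area and diameter at most $s$. Choose one site $u$ in each patch.

A site $u$ on core $i$ gives the cubes of $\mathcal Q_i$ the weights
$$w_{uQ}=\frac{|Q\cap\Omega|\,g(z_Q,u)\,e^{-\psi_Q}}{Z_u(\psi)},\qquad Z_u(\psi)=\sum_{Q\in\mathcal Q_i}|Q\cap\Omega|\,g(z_Q,u)\,e^{-\psi_Q}.$$
The density mismatch is
$$\Delta n=\frac{N_g}{n_p}\sum_{u,Q}w_{uQ}\frac{1_Q}{|Q|}-n_0\sum_K|K\cap\Omega|\frac{1_K}{|K|}.$$
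Let $\Phi[\psi]\in V_h$ be the mean-zero solution of $\int\nabla\Phi\cdot\nabla v=\int\Delta n\,v$ for all $v\in V_h$. Starting from $\psi_0=0$, each layer applies
$$\psi_{j+1}=\psi_j+\eta\big(\Phi[\psi_j]-s\psi_j\big). \tag{4}$$
After $n_l$ layers, the output is $\widehat E=n_l^{-1}\sum_{j<n_l}F(\psi_j)$, where
$$F(\psi)=-\frac{N_g}{n_p}\sum_u\ln Z_u(\psi)-n_0\sum_K|K\cap\Omega|\,\psi_K-\frac s2\|\nabla\psi\|^2. \tag{5}$$

**Theorem 2.** *There are constants $c_1,c_2>0$, depending only on the design parameters, such that the following holds for $0<\delta\le1/3$. Take $s=c_1\delta$, $\eta=c_2s^5$ and $n_l=\lceil1/(\eta s)\rceil=O(\delta^{-6})$. Then, for every configuration,*
$$|\widehat E-E|\le\delta\,(E+N). \tag{6}$$
*Each layer takes $O(\delta^{-5}N\log(N/\delta))$ operations.*

Arithmetic, exponentials, logarithms and ball–cube overlap volumes are counted as unit operations. The theorem assumes no distribution of configurations. It covers crystals, hard-sphere snapshots, glasses, and states with cavities as large as the box.

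The bound can also be transferred to a trained model without loss of accuracy. By Eq. (6), $E$ lies in the computable interval
$$\left[\frac{\widehat E-\delta N}{1+\delta},\ \frac{\widehat E+\delta N}{1-\delta}\right],$$
whose length is at most $2\delta\mathcal E/(1-\delta)\le3\delta\mathcal E$. Project the prediction $U$ of any model, including that of ref. [3], onto this interval. The resulting error is at most
$$\min\{|U-E|,\ 3\delta\mathcal E\}$$
on every configuration.

## Network-driven equilibrium states

Monte Carlo simulations driven by $\widehat E$ target its Boltzmann distribution. To compare this with the DFT, let $O(X)$ be any measurable observable with $|O|\le N$. Examples are the number of icosahedral environments and a suitably normalized bin of the pair distribution function. Define
$$\mu_\lambda\propto e^{-E-\lambda O},\qquad \widehat\mu_\lambda\propto e^{-\widehat E-\lambda O}$$
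on non-overlapping configurations. Let $f(\lambda)$ and $\widehat f(\lambda)$ be their free energies per particle, and let $\mathrm{KL}$ denote relative entropy.

**Theorem 3.** *Fix $\Lambda\ge1$ and let $|\lambda|\le\Lambda$. The following hold with $C$ depending also on $\Lambda$, but not on $N$, $O$ or $\delta$.*

*(i) The ensembles satisfy*
$$|\widehat f(\lambda)-f(\lambda)|\le C\delta,\qquad \mathrm{KL}(\mu_\lambda|\widehat\mu_\lambda)+\mathrm{KL}(\widehat\mu_\lambda|\mu_\lambda)\le C\delta N.$$

*(ii) The mean of $O/N$ under $\widehat\mu_0$ lies within $C\sqrt\delta$ of the interval between its means under $\mu_{\sqrt\delta}$ and $\mu_{-\sqrt\delta}$.*

*(iii) Let $O=-\sum_i\cos(2\pi z_i/L)$, where $z_i$ is the height of core $i$. The density modulation $a=-\langle O\rangle/N$ satisfies $|a|\le C/L$ in both ensembles. If $E$ is instead replaced by any potential with $|U|\le BN$, then for $\lambda>0$,*
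$$a\ge c'-(2B+C')/\lambda,$$
*where $c',C'>0$ depend only on $\phi$.*

Part (i) establishes accuracy at equilibrium uniformly in system size. Part (ii) shows that a structural average is recovered, as $N\to\infty$ and then $\delta\to0$, whenever the limiting free energy is differentiable in the field conjugate to it.

Part (iii) shows that the failure of local networks has thermodynamic consequences. A fixed continuous local network has bounded site energies, because hard cores confine its inputs to a compact set. A sufficiently strong external field, independent of $N$, therefore gives it a macroscopic density gradient. The DFT and our network both remain uniform in that field.

## Discussion

We showed that the PGN landscape can be evaluated to a prescribed relative accuracy, for every configuration, with a depth that does not grow with the system. Agreement at equilibrium then follows without training or validation. The finite range and four-body order inferred from small boxes do not give uniform accuracy in large ones.

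The network escapes Theorem 1 because it applies nonlinear operations between global solves. Other architectures with this feature, such as self-consistent charge models, are also outside Eq. (3), and we make no claim about them. Theorem 1 is a worst-case statement, and it leaves room for a local network to be accurate on typical snapshots in the absence of external fields.

The results have further limits. The constants and the powers of $\delta$ are not optimized. We have not implemented the network and do not claim that it is faster than a trained model at $N=100$. The grid breaks exact rotational and translational invariance, although only within the error of Eq. (6). Finally, an error of $\delta$ per particle does not control individual barriers, mixing times or single Fourier modes, so Theorem 3 does not establish hyperuniformity.

## Methods

### Standard inequalities

Functions are extended periodically when they are averaged over balls. We use three known results.

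- The Hardy–Littlewood maximal function $\mathcal Mf(x)$, the supremum of the averages of $|f|$ over balls centered at $x$, satisfies $\|\mathcal Mf\|_{L^p}\le C_p\|f\|_{L^p}$ for $p>1$ [15].
- On a ball or cube of size $\ell$, the mean of $|v-\bar v|$ is at most $C\ell$ times the mean of $|\nabla v|$, where $\bar v$ is the mean of $v$ (Poincaré inequality).
- For measures $\mu,\nu$ of equal mass on the box, the quadratic Wasserstein distance $W_2$ obeys two bounds [16,17]. If both densities are at most $\rho$, then $\|\mu-\nu\|_{-1}^2\le\rho W_2^2$. If $\mu$ has constant density $\rho$, then $W_2^2\le4\rho^{-1}\|\mu-\nu\|_{-1}^2$.

We also need a geometric fact:
$$|\mathcal B\cap\Omega|\ge c\,\ell^3\quad\text{for every ball }\mathcal B\text{ of radius }\ell\ge2. \tag{7}$$
A ball of radius 2 meets a bounded number of cores, so its smallest possible void volume is attained, by compactness. If this volume were zero, closed cores would cover the ball. The ball stays connected when the finitely many contact points are removed, so it would lie in a single core, which is impossible. A larger ball contains $c\ell^3$ disjoint balls of radius 2, and Eq. (7) follows.

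### Transport form of the DFT

Since $g$ is continuous and positive on a compact set, the minimizer of Eq. (1) has the Schrödinger form [14]
$$p^*=\frac{g\,e^{-\psi^*}}{Z},\qquad Z(r_0)=\int_\Omega g\,e^{-\psi^*}dr,\qquad e^{\psi^*(r)}=\frac{\sigma_g}{n_0}\int_A\frac{g(r,r_0)}{Z(r_0)}\,dr_0. \tag{8}$$
The last formula defines $\psi^*$ inside the cores as well. Substitution gives
$$E=-\sigma_g\int_A\ln Z-n_0\int_\Omega\psi^*. \tag{9}$$
Write $dP^*=\sigma_gp^*\,dr\,dr_0$. Because $\int g\,e^{d^2/4\varepsilon}dr\le2^{3/2}$, Jensen's inequality gives $\int p^*\ln(p^*/g)\,dr\ge\int p^*d^2/(4\varepsilon)\,dr-C$. Hence
$$\int d^2\,dP^*\le C\mathcal E. \tag{10}$$

Let $W$ be the Wasserstein distance between the grafting measure $\sigma_g\,dA$ and the bead measure $n_01_\Omega$. Then
$$\frac{W^2}{2\varepsilon}-CN\ln L\ \le\ E\ \le\ \frac{W^2}{2\varepsilon}+C\big(N+\sqrt N\,W\big). \tag{11}$$
The lower bound follows from $\int p\ln p\,dr\ge-\ln L^3$.

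For the upper bound, we use a block approximation as in ref. [18]. Tile the box by cubes of side between 4 and 8. Take an optimal coupling for $W$ and spread each bead uniformly over the void of its cube. The bead density is unchanged, and each chain lengthens by at most $C$. By Eq. (7), the new density satisfies $p\le C$, so $\int p\ln p\,dr\le C$. The Cauchy–Schwarz inequality completes the proof of Eq. (11).

*Proof of Proposition 1.* The measure $\mu_c=(3N_g/4\pi)\chi$ is within Wasserstein distance $C\sqrt N$ of the grafting measure. Also,
$$\mu_c-n_01_\Omega=(3N_g/4\pi+n_0)(\chi-\phi). \tag{12}$$
Both densities are bounded, so $U_\mathrm{C}\le C(W^2+N)\le C\mathcal E$ by Eq. (10). Conversely, $\mu_c$ and $n_01_\Omega$ each differ from the uniform measure of the same mass by a multiple of $\chi-\phi$. The triangle inequality gives $W^2\le C(U_\mathrm{C}+N)$, and Eq. (11) gives the upper bound. ∎

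### Layered configurations

We first derive Eq. (2). Since $W\le C\sqrt N L$, Eq. (11) shows that $E=W^2/2\varepsilon+O(NL)$ for every configuration.

Rescale the box to unit side and normalize both measures. Consider any sequence of configurations whose core density converges weakly to $1\pm t$ on the two halves of the box. The bead density then converges to $1\mp\beta t$. On a compact space, $W_2$ is continuous under weak convergence, so it suffices to find the distance between these two profiles.

The profiles depend only on height and are symmetric about the midplane of each half. Projecting onto the interval between these midplanes cannot increase distances, and a coupling on that interval lifts back at equal cost. The problem is therefore one-dimensional, and the monotone coupling is optimal.

Stretch the interval to $[0,2]$. As a function of the cumulative mass $y\in[0,2]$, the displacement $\xi(y)$ is piecewise linear. It vanishes at both ends, and its two interior nodes are
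$$\xi_1=\xi(1-\beta t)=\frac{(1+\beta)t}{1+t},\qquad \xi_2=\xi(1+t)=\frac{(1+\beta)t}{1+\beta t}.$$
Undoing the stretch, the squared distance is
$$\frac1{32}\int_0^2\xi^2dy=\frac{(1+t)\xi_1^2+(1+\beta)t\,\xi_1\xi_2+(1+\beta t)\xi_2^2}{96}=w(t).$$

*Proof of Theorem 1.* We show that Eq. (3) is a polynomial of low degree in suitable switches, in the spirit of the order bounds for perceptrons [19], whereas $E$ is not.

Write $w(t)=\sum_jw_jt^j$ near zero. Its finite difference of order $k+1$ is
$$D(\tau)=\sum_{m=0}^{k+1}(-1)^{k+1-m}\binom{k+1}m w(m\tau)=(k+1)!\sum_{j>k}S(j,k+1)\,w_j\tau^j,$$
where the Stirling numbers $S(j,k+1)$ are positive. As $w$ is not a polynomial, $D(\tau)\ne0$ for all small $\tau>0$. Set $b=(4\pi/3\phi)^{1/3}>2$. Fix a small rational $\tau$ with $D(\tau)\ne0$ and $\theta=2(k+1)\tau<\min\{1,b/2-1\}$.

Take $N=n^3$ cores on a simple cubic lattice of spacing $b=L/n$, viewed as $n$ horizontal planes. Cut the box into $J$ equal slabs, with $J$ a multiple of $2(k+1)$. Color the slabs cyclically with $k+1$ colors. We choose $n$ so that all plane counts below are integers.

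To *switch on* a color, modify each slab of that color as follows. Leave its two outer quarters unchanged. Replace the $n/2J$ planes in its middle half by $(1\pm\theta)n/2J$ planes, placed at the centers of equal sublayers. Use the plus sign in the lower half of the box and the minus sign in the upper half. This preserves $N$ and creates no overlaps. We obtain configurations $X_\omega$ indexed by $\omega\in\{0,1\}^{k+1}$.

Suppose $R<L/4J$. A core then sees only its own slab and the unchanged quarters of its neighbors. The counting measure $\sum_i\delta_{Y_i}$ is therefore an affine function of $\omega$. By Eq. (3), $U(X_\omega)$ is a polynomial in $\omega$ of degree at most $k$, so
$$\sum_\omega(-1)^{k+1-|\omega|}U(X_\omega)=0.$$

As $J\to\infty$ and $n/J\to\infty$, the core density of $X_\omega$ converges weakly to $1\pm|\omega|\tau$. By Eq. (2), the same alternating sum of $E(X_\omega)$ equals
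$$\frac{NN_gL^2}{2\varepsilon}\big[D(\tau)+o(1)\big].$$
Fix $J$ so that the last error is below $|D(\tau)|/2$ for all sufficiently large admissible $n$. One of the $2^{k+1}$ configurations then has $|U-E|\ge c_kNL^2$. Decreasing $c_k$ below $1/4J$ completes the proof. ∎

### The exact pressure field

Let $H=\mathcal M(1_\Omega|\nabla\psi^*|)$, and let $H_i$ be its infimum over core $i$. We claim that
$$\|H\|^2+\sum_iH_i^2\le C\mathcal E,\qquad \sup_{B(x,\ell)}|\nabla\psi^*|\le C\big(\ell+H(x)\big)\quad(\ell\ge1). \tag{13}$$

Differentiating Eq. (8) shows that, for almost every $r\in\Omega$, the vector $-\varepsilon\nabla\psi^*(r)$ is the mean extension of the chains ending at $r$. Jensen's inequality and Eq. (10) give $\int_\Omega|\nabla\psi^*|^2\le C\mathcal E$. The first claim follows from the maximal inequality and the disjointness of the cores.

For the second claim, note that $|r|^2-d(r,r_0)^2$ is a maximum of affine functions of $r$. By Eq. (8) and Hölder's inequality, $\psi^*+|r|^2/2\varepsilon$ is convex on $\mathbb R^3$. Thus, almost everywhere,
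$$\big(\nabla\psi^*(r')-\nabla\psi^*(r)\big)\cdot(r'-r)\ge-|r'-r|^2/\varepsilon.$$
Take $r\in B(x,\ell)$, and let $e$ be the direction of $\nabla\psi^*(r)$. For $r'\in B(r+4\ell e,2\ell)$, we have $e\cdot(r'-r)\ge2\ell$ and $|r'-r|\le6\ell$. Hence
$$|\nabla\psi^*(r)|\le3|\nabla\psi^*(r')|+18\ell/\varepsilon.$$
Averaging over the void in that ball and using Eq. (7) proves the claim. Applying it with radius $2\ell$ at points of core $i$ also bounds $|\nabla\psi^*|$ on $B(x_i,\ell)$ by $C(\ell+H_i)$.

### Error and cost of the network

We now prove Theorem 2. Throughout, $s$ is below a small constant.

Every $Q\in\mathcal Q_i$ is a union of grid cells. Its parent was split, so its side lies between $s\ell_Q/3$ and $s\ell_Q$. For $r\in Q$ and $r_0$ in the patch of a site $u$ on core $i$, the triangle inequality gives
$$c\ell_Q\le1+d(r,r_0)\le C\ell_Q,\qquad |\ln g(z_Q,u)-\ln g(r,r_0)|\le Cs\ell_Q^2. \tag{14}$$
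We also use the Gibbs variational formula
$$-\ln Z_u(\psi)=\min_{\pi}\sum_Q\pi_Q\left[\ln\frac{\pi_Q}{|Q\cap\Omega|\,g(z_Q,u)}+\psi_Q\right]. \tag{15}$$
The minimum is over probability vectors and is attained at $\pi_Q=w_{uQ}$.

**Step 1: every field satisfies $F(\psi)\le E+Cs\mathcal E$.**

In Eq. (15), let $\pi_Q$ be the fraction of the chains from the patch of $u$ that $P^*$ sends into $Q$. By convexity, this coarse graining does not increase the term $\int p\ln p$. By Eqs. (10) and (14), it changes the spring term by at most $Cs\mathcal E$. Therefore
$$F(\psi)\le E+Cs\mathcal E+\int(\psi_Q-\psi_K)\,dP^*-\frac s2\|\nabla\psi\|^2,$$
where $K\subset Q$ are the cell and the octree cube containing the bead $r$.

Summing the Poincaré inequality over the dyadic cubes between $K$ and $Q$ gives
$$|\psi_Q-\psi_K|\le Cs\ell_Q\,\mathcal M|\nabla\psi|(r).$$
The bead density is $n_0$. By Eq. (10), the Cauchy–Schwarz inequality and the maximal inequality, the integral is at most $Cs\sqrt{\mathcal E}\,\|\nabla\psi\|$. This is at most $\frac s2\|\nabla\psi\|^2+Cs\mathcal E$, which proves Step 1.

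**Step 2: some $\psi^\circ\in V_h$ satisfies $\|\nabla\psi^\circ\|^2\le C\mathcal E$ and $F(\psi^\circ)\ge E-Cs\mathcal E$.**

Let $I\psi^*$ be the trilinear interpolant of $\psi^*$. Put $\psi^\circ=(1-\gamma)I\psi^*$, with $\gamma\in[0,1]$ chosen below. Equation (13) with $\ell=1$ gives
$$|\nabla I\psi^*|\le C(1+H),\qquad |(I\psi^*)_K-\psi^*(r)|\le Cs\big(1+H(r)\big)\quad(r\in K).$$
The first bound gives $\|\nabla\psi^\circ\|^2\le C\mathcal E$. The second shows that $\sum_K|K\cap\Omega|\psi^\circ_K$ differs from $(1-\gamma)\int_\Omega\psi^*$ by at most $Cs\mathcal E$.

On a cube $Q\in\mathcal Q_i$, the oscillation of $\psi^*$ is at most $Cs\ell_Q(\ell_Q+H_i)$. The interpolant stays within the range of $\psi^*$ on $Q$. Together with Eq. (14), this yields
$$g(z_Q,u)\,e^{-\psi^\circ_Q}\le g(r,r_0)\,e^{-(1-\gamma)\psi^*(r)}\,e^{C_1s(1+d^2+H_i^2)}$$
for all $r\in Q$ and all $r_0$ in the patch of $u$. The constant $C_1$ does not depend on $\gamma$.

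Choose $\gamma=4\varepsilon C_1s$. The right-hand side becomes
$$\big(ge^{-\psi^*}\big)^{1-\gamma}\big(ge^{d^2/4\varepsilon}\big)^\gamma e^{C_1s(1+H_i^2)}.$$
Integrating over $r\in\Omega$ and applying Hölder's inequality gives
$$\ln Z_u(\psi^\circ)\le(1-\gamma)\ln Z(r_0)+Cs(1+H_i^2).$$
Average over each patch and sum. Equations (9) and (13) give $F(\psi^\circ)\ge(1-\gamma)E-Cs\mathcal E$, which proves Step 2. Since $F$ is unchanged by adding a constant, we may take $\psi^\circ$ to have mean zero.

**Step 3: every field satisfies $\|\nabla\Phi[\psi]\|^2\le Cs^{-4}(\mathcal E+\|\nabla\psi\|^2)$.**

This step removes the dependence on $N$. Pooling prevents many long chains from collapsing onto one narrow pressure minimum.

For $v\in V_h$, let $v_i$ be its average over core $i$, and define
$$m_i(v)=\sup_{\ell\ge1}\left(\frac1{|B(x_i,\ell)|}\int_{B(x_i,\ell)}|\nabla v|^{3/2}\right)^{2/3}.$$
At every point of core $i$, we have $m_i(v)\le C(\mathcal M|\nabla v|^{3/2})^{2/3}$. The cores are disjoint, so the maximal inequality in $L^{4/3}$ gives
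$$\sum_im_i(v)^2\le C\|\nabla v\|^2. \tag{16}$$

Next, for $Q\in\mathcal Q_i$,
$$|v_Q-v_i|\le Cs^{-1}\ell_Q\,m_i(v). \tag{17}$$
To prove this, join $Q$ to a ball $B(x_i,C\ell_Q)$ through balls centered at $z_Q$ whose radii $\ell$ double, starting from the side of $Q$. By Hölder's inequality, the mean of $|\nabla v|$ on each ball is at most $C(\ell_Q/\ell)^2m_i(v)$. By the Poincaré inequality, consecutive averages of $v$ differ by at most $C\ell_Q^2m_i(v)/\ell$. These differences sum to at most $Cs^{-1}\ell_Qm_i(v)$. Halving $B(x_i,C\ell_Q)$ down to the core adds at most $C\ell_Qm_i(v)$, which proves Eq. (17).

We now bound the chain lengths selected by the softmax. Subtract the core average $\bar\psi_i$ of $\psi$ from both sides of Eq. (15). Test it with the vector induced by the uniform distribution on $\Omega\cap B(x_i,2)$. By Eqs. (7) and (17), the minimum is at most $C(1+m_i(\psi)/s)$.

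For a lower bound, Eq. (14) gives $\sum_Q|Q\cap\Omega|\,g(z_Q,u)\,e^{c\ell_Q^2}\le C$ for small $c$. By Jensen's inequality, the logarithmic term in Eq. (15) is at least $c\sum_Qw_{uQ}\ell_Q^2-C$. Using Eq. (17) for the remaining term, we obtain
$$c\sum_Qw_{uQ}\ell_Q^2\le C+C\frac{m_i(\psi)}s\Big(1+\sum_Qw_{uQ}\ell_Q\Big).$$
Since $(\sum_Q w_{uQ}\ell_Q)^2\le\sum_Qw_{uQ}\ell_Q^2$, it follows that
$$\sum_Qw_{uQ}\ell_Q\le C\big(1+m_i(\psi)/s\big). \tag{18}$$

Finally, decompose the mismatch as
$$\int\Delta n\,v=\frac{N_g}{n_p}\sum_{u,Q}w_{uQ}(v_Q-v_i)+\Big[N_g\sum_iv_i-n_0\int_\Omega v\Big]+n_0\sum_K\int_{K\cap\Omega}(v-v_K),$$
where in the first sum $i$ is the core carrying $u$. The three terms are bounded as follows.

- By Eqs. (16)–(18), the first is at most $Cs^{-2}(\sqrt N+\|\nabla\psi\|)\|\nabla v\|$.
- By Eq. (12) and Proposition 1, the second is at most $C\sqrt{\mathcal E}\,\|\nabla v\|$.
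- By the Poincaré inequality, the third is at most $C\sqrt N\,\|\nabla v\|$.

Taking $v=\Phi[\psi]$ proves Step 3.

**Step 4: convergence.**

We use the standard telescoping argument for gradient ascent. Equip the mean-zero fields with the inner product $\int\nabla\psi\cdot\nabla v$. Then $F$ is strongly concave with modulus $s$, and its gradient at $\psi_j$ is $G_j=\Phi[\psi_j]-s\psi_j$.

Let $e_j=\|\nabla(\psi_j-\psi^\circ)\|^2$. Steps 2 and 3 give $\|\nabla G_j\|^2\le C_2s^{-4}(\mathcal E+e_j)$. Expanding Eq. (4) and using strong concavity,
$$e_{j+1}\le e_j+2\eta\big[F(\psi_j)-F(\psi^\circ)\big]-\eta se_j+\eta^2C_2s^{-4}(\mathcal E+e_j).$$
With $\eta=s^5/C_2$, the last two terms add up to $\eta s\mathcal E$. Summing over the layers gives
$$\widehat E\ge F(\psi^\circ)-\frac{e_0}{2\eta n_l}-\frac{s\mathcal E}2\ge E-Cs\mathcal E,$$
because $e_0\le C\mathcal E$ and $\eta n_l\ge1/s$. Step 1 gives $\widehat E\le E+Cs\mathcal E$. Choosing $s=c_1\delta$ with $c_1$ small proves Eq. (6).

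**Step 5: cost.**

Cubes of side $\ell$ in $\mathcal Q_i$ lie within distance $3\ell/s$ of $x_i$. Each of the $O(\log(L/s))$ levels therefore contains $O(s^{-3})$ cubes. With $O(s^{-2})$ sites per core, all softmax weights cost $O(s^{-5}N\log(N/s))$ operations.

The grid has $O(Ns^{-3})$ cells, each meeting a bounded number of cores. One upward pass through the dyadic tree gives all void volumes and field averages. One downward pass assembles $\Delta n$. The finite-element Laplacian is translation invariant on the grid, so a fast Fourier transform inverts it in $O(s^{-3}N\log(N/s))$ operations. ∎

### Equilibrium ensembles

*Proof of Theorem 3.* Let $\mathcal H$ be any bounded energy. Suppose a set $\mathcal T$ of non-overlapping configurations has volume at least $e^{-CN}L^{3N}$. The relative entropy of the Boltzmann distribution with respect to the uniform distribution on all positions is nonnegative. Therefore
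$$\langle\mathcal H\rangle\le-\ln\Big(L^{-3N}\!\int e^{-\mathcal H}\Big)\le\sup_{\mathcal T}\mathcal H+CN. \tag{19}$$

To construct $\mathcal T$, put $n=\lfloor N^{1/3}\rfloor$. Distribute the $N$ cores as evenly as possible among $n$ slabs of $n$ rows each. Give each slab and row a width proportional to its number of cores, and cut each row into equal pieces. This produces $N$ rectangular boxes of equal volume, with sides $b(1+o(1))$ and $b>2$.

Let $\mathcal T$ consist of the configurations with one core within a small fixed distance of each box center. Counting labelings, its volume is at least $N!\,c^N\ge e^{-CN}L^{3N}$. On $\mathcal T$, the chains of each core can uniformly fill the void of its own box, so $E\le CN$.

Apply Eq. (19) to $E+\lambda O$ and to $\widehat E+\lambda O$. Using $E\le(\widehat E+\delta N)/(1-\delta)$, we find
$$\langle\mathcal E\rangle_{\mu_\lambda}+\langle\mathcal E\rangle_{\widehat\mu_\lambda}\le CN. \tag{20}$$

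(i) The Gibbs–Bogoliubov inequalities state that
$$\langle\widehat E-E\rangle_{\widehat\mu_\lambda}\le N(\widehat f-f)\le\langle\widehat E-E\rangle_{\mu_\lambda}.$$
The sum of the two relative entropies equals the right member minus the left member. By Eqs. (6) and (20), both members have magnitude at most $C\delta N$.

(ii) Both free energies are concave in $\lambda$, with derivative $\langle O\rangle/N$. For $\lambda=\sqrt\delta$, part (i) gives
$$\widehat f'(0)\ge\frac{\widehat f(\lambda)-\widehat f(0)}\lambda\ge\frac{f(\lambda)-f(0)}\lambda-C\sqrt\delta\ge f'(\lambda)-C\sqrt\delta.$$
In the same way, $\widehat f'(0)\le f'(-\lambda)+C\sqrt\delta$.

(iii) Testing $\chi-\phi$ against $\cos(2\pi z/L)$ gives $|O|\le C\sqrt{LU_\mathrm{C}}$. By Proposition 1 and Eq. (20), $\langle U_\mathrm{C}\rangle\le CN$ in both ensembles. Hence $|a|\le C\sqrt{L/N}\le C/L$.

For a potential with $|U|\le BN$, move the box centers defining $\mathcal T$ by the map
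$$z\mapsto z-\frac{\tau L}{2\pi}\sin\frac{2\pi z}L,$$
with $\tau>0$ small and fixed. This map shrinks distances by at most a factor $1-\tau$, so the cores can still move by a small fixed distance without overlapping. On the resulting trial set,
$$-\frac ON=\frac1{2\pi}\int_0^{2\pi}\cos(\vartheta-\tau\sin\vartheta)\,d\vartheta+o(1)=\frac\tau2+O(\tau^3)+o(1)\ge c'.$$
Applying Eq. (19) to $U+\lambda O$ gives $-B-\lambda a\le B-\lambda c'+C'$, which is the stated bound. ∎
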